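# Eliciting Euclidean Distance Rankings Using Triplet Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Ordinal embedding represents $n$ items as points in $\mathbb{R}^d$ using only *triplet* queries, which ask which of two items is closer to a third. There are order $n^3$ such queries, so one would like to ask a few and infer the rest. Jamieson and Nowak (2011a) showed that $\Omega(dn\log n)$ queries are necessary, and conjectured that this many suffice. We resolve the conjecture in the worst case, and determine the cost of recovery with high probability for random points. In the worst case the conjecture is false: the complexity is $\Theta(n^2+dn\log n)$ for all $d\le n$, even for randomized algorithms. Our main result is that the conjectured bound holds for random points in every fixed dimension, with an exact constant. If the points are drawn independently from a positive Lipschitz density on a convex body, then $(2d+o(1))\,n\log_2 n$ queries are necessary and sufficient to recover *all* answers with probability tending to one. The algorithm builds on Conitzer's (2009) binary search over midpoints for eliciting single-peaked preferences. That search needs known positions. We show that the positions can be learned along the way at no first-order cost.

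## 1. Introduction

People find it hard to put a number on the similarity of two faces, songs or words. They find it much easier to say which of two items is more similar to a third. Non-metric multidimensional scaling, or *ordinal embedding*, turns such judgments into a map of the items (Shepard, 1962; Kruskal, 1964). Since each judgment takes human effort, it matters how many are needed.

### 1.1 Profiles and Triplet Queries

There are $n$ items with unknown *positions* $x_1,\dots,x_n\in\mathbb{R}^d$. Each item ranks the others by their distance from it, and we assume that there are no ties. We call the list of these $n$ rankings the *profile*. A *triplet query* names distinct items $i,j,k$ and asks whether $|x_i-x_j|<|x_i-x_k|$. An algorithm chooses queries adaptively and must output the entire profile. We count only queries, not computation. Logarithms are to base 2.

Jamieson and Nowak (2011a) proved by counting profiles that $\Omega(dn\log n)$ queries are needed, and conjectured that this is tight. One can ask this for arbitrary positions or for typical ones. For the latter, call a distribution $\mu$ *regular* if its support $\Omega$ is compact and convex with nonempty interior, and its density is positive and Lipschitz on $\Omega$. The uniform distributions on a ball and on a cube are examples.

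### 1.2 Eliciting a Profile

Our starting point comes from voting. Conitzer (2009) considered an agent on a line who ranks $m$ alternatives by distance. If the alternatives' positions are known, their midpoints provide about $m^2$ thresholds, and a binary search over these finds the agent's ranking with about $2\log m$ queries. This suggests a cost of $2\log n$ queries per item and coordinate in our problem. However, we know no positions, and in that case Conitzer's worst-case bound is linear per agent.

In Section 3 we show that the same obstruction refutes the conjecture. In Sections 4 and 5 we show that it disappears for random positions. There, items that have already been elicited supply the thresholds for later ones. The difficulty is that a binary search inherits the errors in its thresholds, whereas we must drive the errors down to about $n^{-2}$. We show that averaging turns these errors into a smooth distortion, which a constant number of further queries can remove.

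| | **lower bound** | **upper bound** |
|---|---|---|
| **arbitrary positions**, $d\le n$ | $\Omega(n^2+dn\log n)$ (Theorem 1) | $O(n^2+dn\log n)$ (Proposition 1) |
| **regular distribution**, $d$ fixed | $(2d-o(1))\,n\log n$ (Theorem 3) | $(2d+o(1))\,n\log n$ (Theorem 2) |

*Table 1: Triplet queries needed to find the whole profile. In the second row, the output is exactly right with probability $1-o(1)$.*

## 2. Related Research and a General Upper Bound

We first review earlier work, and then derive an upper bound that serves as a baseline.

### 2.1 Related Research

Ellenberg and Jain (2019) distinguish two questions about ordinal embedding: how many triplets determine the rest, and how accurately all triplets determine the positions. This paper is about the first. On the second, Kleindessner and von Luxburg (2014) and Arias-Castro (2017) proved consistency theorems, and Arias-Castro and Ellenberg and Jain gave rates. Those rates are too coarse for our purpose, and we use only consistency, to get started. The experiments of Ellenberg and Jain point to the scale $n^{-2}$ that appears below.

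Several methods find an *approximate* embedding from a nearly linear number of triplets (Jain, Jamieson, & Nowak, 2016; Arias-Castro, 2017; Anderton, Pavlu, & Aslam, 2018; Ghosh, Chen, & Yue, 2019). Locating items relative to landmarks is a common device in this work. These methods do not guarantee the exact profile, for which we know of no earlier $o(n^2)$ bound, even for random points. When the positions of the ranked items are known, Jamieson and Nowak (2011b) elicit a single random ranking with $O(d\log n)$ expected queries. Kane, Lovett, and Moran (2019) determine the signs of many sparse linear forms with nearly linearly many queries, but they compare one form with another, which a triplet query cannot do.

Our worst-case result combines known techniques: the upper bound uses the method of Fredman (1976), and the lower bound uses the adversary argument of Conitzer (2009) with a quadratic perturbation of the kind introduced by Erickson (1999). Our main technical contribution is the result for random positions.

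### 2.2 Eliciting by Counting

Sorting each ranking separately takes $O(n^2\log n)$ queries. We can do better because few profiles are realizable. Warren (1968) proved that $P\ge V$ polynomials of degree at most 2 in $V$ variables have at most $(8eP/V)^V$ sign patterns without zeros. Taking $P=n^3$ and $V=dn$, the set $\Gamma$ of realizable profiles satisfies $|\Gamma|\le(8en^2/d)^{dn}$.

**Proposition 1** *For $d\le n$, every profile can be elicited with at most $\log|\Gamma|+2n^2=O(n^2+dn\log n)$ queries.*

**Proof**: Build the rankings by insertion. Before each insertion, let $p_s$ be the fraction of the remaining profiles in $\Gamma$ that put the new entry in slot $s$. There is a binary search tree that finds slot $s$ with at most $\log(1/p_s)+2$ comparisons (Gilbert & Moore, 1959). Over the fewer than $n^2$ insertions, the logarithms telescope to at most $\log|\Gamma|$. □

## 3. Eliciting with Arbitrary Positions

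We construct one profile and quadratically many others that each differ from it in a single answer. All points lie on a line. Let $k=\lfloor n/3\rfloor$, and let $\epsilon>0$ be sufficiently small. Given integers $(i_0,j_0,l_0)$, place items at

$$a_i=i+\epsilon(i-i_0)^2,\qquad b_j=20k+j+\epsilon(j-j_0)^2,\qquad c_l=10k+l-\epsilon(l-l_0)^2+\epsilon/4,$$

for $1\le i,j,l\le k$. Put any remaining items at fixed generic positions. When $i+j=2l$, we have

$$a_i+b_j-2c_l=\epsilon\left[(i-i_0)^2+(j-j_0)^2+2(l-l_0)^2-\tfrac12\right].\tag{1}$$

This is negative only for $(i,j,l)=(i_0,j_0,l_0)$.

**Example 1** *Let $k=3$ and $(i_0,j_0,l_0)=(1,3,2)$. For the triples $(1,1,1)$, $(1,3,2)$, $(2,2,2)$, $(3,1,2)$, $(3,3,3)$, the bracket in (1) equals $5.5$, $-0.5$, $1.5$, $7.5$, $5.5$. So $c_l$ is closer to $a_i$ than to $b_j$ in every case but the second.*

**Theorem 1** *For $1\le d\le n$, eliciting the profile takes $\Theta(n^2+dn\log n)$ queries in the worst case. The lower bound also holds for randomized algorithms with success probability $2/3$.*

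**Remarks:** The conjectured bound therefore holds in the worst case exactly when $d=\Omega(n/\log n)$. The quadratic lower bound survives even if every position is known in advance to within any prescribed positive error.

**Proof**: Proposition 1 gives the upper bound.

On the line, whether $x'$ or $x''$ is closer to $x$ depends only on the sign of $(x'-x'')(x'+x''-2x)$. In our construction this sign is independent of $(i_0,j_0,l_0)$ unless $x'+x''-2x$ vanishes at $\epsilon=0$. That happens in two cases. In the first, the three items belong to one group and their indices form a progression with some step $s\neq0$. The value is then $\pm2\epsilon s^2$, with a sign that depends only on the group. The second case is (1).

Take $(0,0,0)$ as the base instance. There are at least $k^2/2$ triples in $\{1,\dots,k\}^3$ with $i_0+j_0=2l_0$, and each changes exactly one answer, a different one for each triple. On the base instance, a correct algorithm must ask each of these queries with probability at least $1/3$. Hence it asks at least $k^2/6$ queries in expectation.

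For completeness, we also prove the counting bound. An algorithm with $q$ queries needs $2^q\ge\frac23|\Gamma|$. If $d\le\sqrt n$, let $h=\lfloor n/2d\rfloor$ and put items at $1,\dots,h$ on each coordinate axis. Put each other item near any point of $\{1,\dots,h\}^d$. Its nearest item on each axis reveals that point, so $|\Gamma|\ge h^{dn/2}$. If $d>\sqrt n$, put items at $d'=\min(d,\lfloor n/2\rfloor)$ standard basis vectors. Each other item can rank these in any order, so $|\Gamma|\ge(d'!)^{n/2}$. In both cases a small perturbation removes ties, and $\log|\Gamma|=\Omega(dn\log n)$. □

## 4. Eliciting Positions from Estimates of Other Positions

From now on, $d$ and a regular distribution $\mu$ are fixed, $n$ is large, and the positions are independent with law $\mu$. Algorithms may depend on $\mu$. After some preliminaries, we show how to locate an item by binary search (Subsection 4.2), make its error smooth (Subsection 4.3), and remove that error (Subsection 4.4). Subsection 4.5 supplies the first estimates.

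### 4.1 Frames, Anchors and Near Ties

Queries are invariant under similarities of $\mathbb{R}^d$, so we may assume $B(0,5)\subseteq\Omega$. A *frame* is a similarity $S$ with ratio in $[1/2,2]$ and $B(0,4)\subseteq S\Omega$. The frames form a compact set, and we fix $R$ such that $S\Omega\subseteq B(0,R)$ for all of them. To work *in frame $S$* is to replace every position by its image under $S$. We then write $\mu'$ and $\Omega'$ for the distribution and its support. The algorithm does not know the frame. The letters $c,C$ denote positive constants that depend on $\mu$ but not on the frame. Subscripts indicate further dependence.

A *batch of anchors of accuracy $\epsilon$* consists of $m$ items whose pairs (position, estimate) are independent and identically distributed. Each position $a$ has law $\mu'$, and the estimate $\hat a$ always satisfies $|\hat a-a|\le\epsilon$. The error may depend on the position in any way. Batches used together are independent and have the same law. We always have $\sqrt n\le m\le n$.

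A query reveals the sign of
$$Q(a,p,b)=|p-a|^2-|b-a|^2 .$$
Fix $p$. If $a$ is fixed and $b$ has (possibly signed) density $F$, or if $b$ is fixed and $a$ has density $F$, then the density of $Q$ at $q$ is, respectively,
$$\frac{s^{d-2}}2\int_{|e|=1}F(a+se)\,de\quad\text{with } s=\sqrt{|p-a|^2-q},\qquad\text{or}\qquad\frac1{2|p-b|}\int_{\{a:\,Q=q\}}F .$$
The second integral is over a hyperplane, and for $d=1$ both are sums. For points in $B(0,R+1)$, these formulas give the first two facts below. The third follows from the volume of a spherical shell.

- **(F1)** If the fixed point is at distance at least $\kappa$ from $p$ and the other has law $\mu'$, the density of $Q$ is at most $C_\kappa$ on $[-\kappa^2/2,\kappa^2/2]$. If the fixed point is $a$, and the sphere around $a$ through $p$ meets $B(o,\kappa/2)$ where $B(o,\kappa)\subseteq\Omega'$, then the points $b\in B(o,\kappa)$ contribute at least $c_\kappa$ to the density near $0$.
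- **(F2)** Let $F$ be a Lipschitz function of $(p,a,b)$ with bounded support that vanishes when $|p-a|\le1/4$ or $|p-b|\le1/4$. Then both expressions are bounded and Lipschitz in $(p,q)$ for $|q|\le1/100$, uniformly in the fixed point.
- **(F3)** Call a triple an *$s$-tie* if $\big||p-a|-|b-a|\big|\le s$. Three independent points with law $\mu'$ form an $s$-tie with probability at most $Cs$, even given any one of them.

Different pairs of anchors are dependent, but sparse sums over pairs still concentrate.

**Lemma 1** *Take two batches, and a function $g\in[-1,1]$ of one anchor from each. Suppose that, given either anchor, $g\ne0$ with probability at most $\omega$. Keep each of the $m^2$ pairs independently with probability $t/(\omega m^2)$, where $1\le t\le\min(\omega m^2,\log^2n)$. Let $X$ be the sum of $g$ over the kept pairs. Then for fixed $\tau\in(0,1)$,*
$$\Pr[\,|X-\mathbb EX|>\tau t\,]\le2e^{-c\tau^2t}+O_\tau(n^{-4d-4}).$$

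**Proof**: Let $A$ be the first batch. Let $Y_j$ be the sum of the terms involving anchor $j$ of the second batch, and $N_j$ the number of those that are nonzero. Given anchor $j$, the variable $N_j$ is binomial with mean at most $t/m\le n^{-1/3}$. So with $D=12d+15$, the sum $Z=\sum_jN_j\mathbf 1[N_j>D]$ has mean $O(n^{-4d-4})$. Except with probability $O_\tau(n^{-4d-4})$, we have $Z=0$ and $\mathbb E[Z\mid A]\le\tau/3$.

Given $A$, the variables $Y_j\mathbf 1[N_j\le D]$ are independent and bounded by $D$, and their second moments sum to at most $Dt$. By Bernstein's inequality, their sum is within $\tau t/3$ of its conditional mean, except with probability $2e^{-c\tau^2t}$. Finally, $\mathbb E[X\mid A]$ is a sum of $m$ independent terms bounded by $t/m$. By Hoeffding's inequality it is within $\tau t/3$ of $\mathbb EX$, except with probability $2e^{-\tau^2m/18}$. □

### 4.2 Binary Search over Pairs of Anchors

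Suppose we want to locate an item with position $p$. On the line, the sign of $Q(a,p,b)$ tells us on which side of $a$ the midpoint of $p$ and $b$ lies. So each pair of anchors provides a threshold $2a-b$ for $p$. In higher dimensions we run such a search in $d$ directions.

Let $z_0$ be an initial estimate of $p$. Choose an orthonormal basis $e_1,\dots,e_d$ with $z_0=|z_0|e_1$. Put $o_1=-2e_1$, put $o_k=-2e_1-e_k$ for $k\ge2$, and let $v_k=z_0-o_k$. Then $|v_k|\ge2$, and the norm $\|x\|=\max_k|\langle v_k,x\rangle|$ is within a constant factor of $|x|$. The algorithm takes $a$ from one batch and $b$ from another. It uses large constants $C_1,C_2$ and a small parameter $\theta$, chosen in this order, with $C_2\theta\le1/8$.

```
SearchGivenAnchors(z₀, r, ε)

z ← z₀;  s ← C₁r
while s > ε/θ {
  for k = 1 to d {
    take the first pair (a, b) with |â − (z₀ + oₖ)/2| ≤ θ,
      |b̂ − oₖ| ≤ 1/2 and |Q(â, z, b̂)| ≤ C₁ε;  if none, give up
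    σₖ ← sign of Q(a, p, b)                    (one query)
  }
  move z so that each ⟨vₖ, z⟩ increases by σₖs/2
  s ← (1/2 + C₂θ)s
}
return z
```

**Lemma 2** *Let $p\in\Omega'$ and $z_0$ be fixed, with $|z_0-p|\le r$ and $n^{-2}\le\epsilon\le r\le\theta/2$. Suppose the anchors have accuracy $\epsilon$, and $t=\min(\epsilon m^2,\log^2n)\ge1$. Then* SearchGivenAnchors *asks at most $d+d(1+C\theta)\log(r/\epsilon)$ queries. It gives up with probability $O_\theta((r/\epsilon)^{2d}e^{-c_\theta t}+n^{-4})$, and otherwise returns a point within $C\epsilon/\theta$ of $p$.*

**Proof**: The number of queries follows from the rate at which $s$ shrinks. Whatever the answers, $s\le C\theta$ and $|z-z_0|\le C\theta$ throughout. Suppose that $\|p-z\|\le s$, as is true initially. For the chosen pair, $2(z-\hat a)=v_k+O(\theta)$. Since $\epsilon\le\theta s$,
$$Q(a,p,b)=Q(\hat a,z,\hat b)+2\langle z-\hat a,p-z\rangle+|p-z|^2+O(\epsilon)=\langle v_k,p-z\rangle+O(\theta s).$$
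Let $C_2$ bound the last implied constant. Then $\sigma_k\langle v_k,p-z\rangle\in[-C_2\theta s,s]$, so the update preserves $\|p-z\|\le s$. This proves the accuracy claim.

The point $z$ depends only on $z_0$ and the answers. It therefore lies in a set of $O((r/\epsilon)^{2d})$ points that does not depend on the anchors. For each such $z$ and each $k$, a pair is eligible whenever
$$|a-(z_0+o_k)/2|\le\theta/2,\qquad|b-o_k|\le1/4,\qquad|Q(a,z,b)|\le\epsilon .$$
By convexity, all such $a$ lie in $\Omega'$. The sphere around $a$ through $z$ contains $2a-z=o_k+O(\theta)$. By (F1), the displayed event has probability at least $c_\theta\epsilon$, and at most $C\epsilon$ given either anchor. Apply Lemma 1 to its indicator, and take a union bound over $z$ and $k$. □

In the rest of this section $\theta$ is fixed, and constants may depend on it. We write $C_3\epsilon$ for the accuracy in Lemma 2.

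### 4.3 Making the Error Smooth

The search returns an estimate that may be worse than those of the anchors. To improve it, we query random pairs whose estimated value of $Q$ is within $W=K\epsilon$ of zero, for a large constant $K$, and take a least-squares step. This is the familiar way of estimating a quantity from comparisons with random thresholds.

To avoid degenerate triples and the boundary, we use the weight
$$w(p,a,b)=\chi_p(b)\,\chi_p(2a-p),\qquad\chi_p(x)=(2-|x|)_+\,(|x-p|-\tfrac12)_+ .$$
For $p\in\Omega'$, the weight vanishes unless $a,b\in\Omega'$ and $|p-a|,|p-b|>1/4$. So (F2) applies to $w$ times the density and any polynomial. Below, $\hat q=Q(\hat a,z,\hat b)$, $\hat w=w(z,\hat a,\hat b)$, $\hat g=2(z-\hat a)$, and $\omega=CW$ for a sufficiently large $C$.

```
AverageGivenAnchors(z, ε, t)

keep each pair (a, b) with probability t/(ωm²)
call a kept pair active if |q̂| ≤ W and ŵ > 0
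if more than 2t pairs are active, return z
query the sign of Q(a, p, b) for every active pair
V ← Σ over active pairs of  ŵ ĝ (sign Q(a, p, b) − q̂/W)
H ← Σ over active pairs of  ŵ ĝ ĝᵀ
if H is singular or |W H⁻¹V| > (C₃ + L + 1)ε, return z
return z + W H⁻¹V
```

The constant $L$ comes from the next lemma. An *$L$-field* is a map $\mathbb{R}^d\to\mathbb{R}^d$ that is bounded by $L$ and $L$-Lipschitz.

**Lemma 3** *There is a constant $L$ such that, for every $\sigma\in(0,1)$, some $K$ has the following property for all sufficiently small $\epsilon$. The law of the anchors determines an $L$-field $f_0$. For any fixed $p\in\Omega'$ and $z$ with $|z-p|\le C_3\epsilon$, and any $1\le t\le\min(\epsilon m^2,\log^2n)$, the output $z'$ satisfies*
$$|z'-p-\epsilon f_0(p)|\le\sigma\epsilon,\tag{2}$$
*except with probability $O_\sigma(e^{-c_\sigma t}+n^{-4})$. In all cases $|z'-p|\le C\epsilon$, and at most $2t$ queries are asked.*

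**Proof**: The last sentence holds by construction. For a random pair, write $q=Q(a,p,b)$, $w=w(p,a,b)$ and $g=2(p-a)$. Then
$$\hat q-q=\langle g,z-p\rangle+\ell+O(\epsilon^2),\qquad\ell=2\langle b-p,\hat a-a\rangle+2\langle a-b,\hat b-b\rangle .$$
Define
$$G(p)=\frac{\mathbb E[\,w\,gg^{\mathsf T}\,\mathbf 1(|q|\le W)\,]}{2W},\qquad h(p)=\frac{\mathbb E[\,w\,g\,\ell\,\mathbf 1(|q|\le W)\,]}{2W\epsilon},\qquad f_0=-G^{-1}h .$$

We first show that $f_0$ is Lipschitz, however irregular the anchors' errors are. Each term of $\ell$ involves the error of only one anchor. Condition on that anchor and integrate over the position of the other. By (F2), the resulting contribution to $h$ is bounded and Lipschitz in $p$, uniformly for $W\le1/100$. Hence $h$ is bounded and Lipschitz, and likewise so is $G$.

Next, choose a unit vector $o$ with $|o-p|\ge1$. If $2a-p\in B(o,1/8)$, then by (F1) we have $b\in B(o,1/4)$ and $|q|\le W$ with probability at least $cW$, and in that case $w\ge c$. For these $a$, the vector $g$ ranges over a ball of fixed radius. So $G\succeq cI$. Thus $f_0$ extends from $\Omega'$ to an $L$-field, with $L$ independent of $K$.

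We now compute the mean contribution of one kept pair. Implied constants do not depend on $K$. Let $\psi(x)$ be $x/W$ truncated to $[-1,1]$. For large $K$, the inequality $|\hat q|>W$ implies $\operatorname{sign}q=\psi(\hat q)$. So the contribution to $V$ is $\hat w\hat g(\operatorname{sign}q-\psi(\hat q))$, whether or not the pair is active. By (F1), the pair is active with probability at most $\omega$, given either anchor. We make three approximations.

- Replacing $\hat w\hat g$ by $wg$ changes the mean by $O(\epsilon W)$.
- The function $\operatorname{sign}q-\psi(q)$ is odd, bounded, and supported on $[-W,W]$. By (F2), its product with $wg$ has mean $O(W^2)$.
- We have $\psi(q)-\psi(\hat q)=-\mathbf 1(|q|\le W)(\hat q-q)/W$ unless $|q|=W+O(\epsilon)$. In that case both sides are $O(1/K)$. By (F1), the resulting error in the mean is $O(\epsilon/K)$.

For $\epsilon\le K^{-3}$, the mean contribution to $V$ is therefore $-2(G(z-p)+\epsilon h)+O(\epsilon/K)$. The conditions $|\hat q|\le W$ and $|q|\le W$ differ only if $|q|=W+O(\epsilon)$, so the mean contribution to $H$ is $2W(G+O(1/K))$.

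Apply Lemma 1 with $\tau=K^{-2}$ to the number of active pairs and, after scaling by a constant, to each entry of $V$ and $H$. Except with the stated probability, at most $2t$ pairs are active and
$$\frac\omega tV=-2\big(G(z-p)+\epsilon h\big)+O(\epsilon/K),\qquad\frac\omega tH=2W\big(G+O(1/K)\big).$$
Then $z+WH^{-1}V=p+\epsilon f_0(p)+O(\epsilon/K)$. For large $K$ this point passes the final test and satisfies (2). □

### 4.4 Removing a Smooth Error

Call an estimate *good* if it satisfies (2). Good estimates share the unknown distortion $\epsilon f_0$. We can hope to learn $f_0$ only up to an *infinitesimal similarity*, that is, a field $x\mapsto\lambda x+Ax+v$ with $A$ skew-symmetric. Every other distortion is detected by some isosceles triple. Write
$$Df(a,p,b)=2\langle p-a,f(p)-f(a)\rangle-2\langle b-a,f(b)-f(a)\rangle$$
for the derivative of $Q$ along $f$.

**Lemma 4** *For every $\eta>0$ there is $\kappa>0$ such that the following holds in every frame. Suppose a $2L$-field $f$ is not uniformly within $\eta$ of any infinitesimal similarity on $\Omega'$. Then there are points $a,p,b\in\Omega'$, at distance at least $\kappa$ from each other and from the boundary, with $Q(a,p,b)=0$ and $|Df(a,p,b)|\ge\kappa$.*

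**Proof**: Otherwise, take counterexamples with $\kappa\to0$. By compactness and the Arzelà–Ascoli theorem, we may assume that the frames and the fields converge. The limit $f$ has $Df=0$ at all triples of distinct interior points with $Q=0$. It suffices to show that $f$ is an infinitesimal similarity on $\Omega'$.

Define the *strain* of an interior segment $[a,b]$ as $\langle b-a,f(b)-f(a)\rangle/|b-a|^2$. By assumption, segments of equal length with a common endpoint have equal strain. If we cut a segment into equal pieces, all pieces thus have the same strain, and so does every union of consecutive pieces. By continuity, all subsegments have the strain of the whole segment. Shortening segments now shows that any two with a common endpoint have equal strain. So the strain is a constant $\lambda$.

Put $u(x)=f(x)-\lambda x-f(0)$. Then $\langle b-a,u(b)-u(a)\rangle=0$ and $u(0)=0$, which gives $\langle b,u(a)\rangle=-\langle a,u(b)\rangle$. Letting $b$ run through an orthonormal basis shows that $u$ is linear, and the identity says that it is skew-symmetric. □

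We select a correction by a tournament, as in density estimation (Devroye & Lugosi, 2001). Let $\mathcal N$ be a finite $\sigma$-net of the $L$-fields in the uniform norm on $B(0,R+1)$. The *$f$-correction* of an estimate $z'$ is $z'-\epsilon f(z')$. For a triple of items, let $Q_f$ be the value of $Q$ at their $f$-corrected estimates. We take $\kappa$ from Lemma 4 applied with $\eta/2$.

```
Calibrate(η, ε)

take three sets of M = ⌈ε^(−1/3) log² n⌉ unused items
estimate each of these items by searching and then averaging
for every two fields f, f′ in 𝒩
  if some triple, one item from each set, has Q_f and Q_f′
  of opposite signs and both of size at least κε/10 {
    query one such triple
    mark the field that has the wrong sign
  }
return an unmarked field
```

**Lemma 5** *For every $\eta\in(0,1)$ there is $\sigma$ such that the following holds for all sufficiently small $\epsilon$. Suppose that estimates are always within $C\epsilon$ of the positions, and that a random item's estimate is good with probability at least $1-\log^{-8}n$. Then, with probability $1-O_\eta(\log^{-2}n)$,* Calibrate *returns a field $f$ with the following property. There is a similarity $T$, moving no point of $B(0,R)$ by more than $C\epsilon$, such that the $f$-correction of every good estimate of any $p\in\Omega'$ is within $\eta\epsilon$ of $Tp$.*

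**Proof**: Take $\epsilon\le\sigma$. The $f$-correction of a good estimate is $p+\epsilon(f_0-f)(p)+O(\sigma\epsilon)$. For three good estimates, therefore,
$$Q_f=Q+\epsilon D(f_0-f)+O(\sigma\epsilon),\tag{3}$$
where the right side is evaluated at the true positions. Choose $f^*\in\mathcal N$ within $\sigma$ of $f_0$, so that $Q_{f^*}=Q+O(\sigma\epsilon)$. We take $\sigma$ much smaller than $\kappa$ and $\eta$.

Every queried triple is a $C\epsilon$-tie. By (F3), the expected number of such ties containing an estimate that is not good is $O(\epsilon M^3\log^{-8}n)=O(\log^{-2}n)$. Suppose there are none. Then $f^*$ is never marked.

Now let $f\in\mathcal N$ be such that $f_0-f$ is not within $\eta/2$ of an infinitesimal similarity. Lemma 4 gives a triple with $Q=0$ and, say, $D(f_0-f)\ge\kappa$; the other sign is symmetric. On a product of three balls around this triple, with radius depending only on $\kappa$, we have $D(f_0-f)\ge3\kappa/4$. Call a triple in this product a *witness* if $-\kappa\epsilon/2\le Q\le-\kappa\epsilon/4$.

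By (F1), a random triple is a witness with probability $\Theta_\eta(\epsilon)$, and with probability $O_\eta(\epsilon)$ given any two of its points. The number of witnesses thus has mean $\Theta_\eta(\epsilon M^3)$ and variance $O_\eta(\epsilon M^3+\epsilon^2M^5)$. By Chebyshev's inequality, a witness exists except with probability $O_\eta(\log^{-2}n)$. A witness is a $C\epsilon$-tie, so its estimates are good. By (3), it causes $f$ to be compared with $f^*$, and $f$ is marked.

A union bound over $\mathcal N$ shows that, for the returned $f$, the field $f_0-f$ is within $\eta/2$ of some $\lambda x+Ax+v$ on $\Omega'$. The coefficients are bounded because $B(0,4)\subseteq\Omega'$. The similarity
$$Tx=e^{\epsilon(\lambda I+A)}x+\epsilon v=x+\epsilon(\lambda x+Ax+v)+O(\epsilon^2)$$
has the required properties. □

### 4.5 Obtaining the First Estimates

We use Theorem 1 of Arias-Castro (2017). Let $D$ be a countable dense subset of a bounded connected open set in $\mathbb{R}^d$. Suppose that $\phi:D\to\mathbb{R}^d$ satisfies
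$$|x-x'|<|x-x''|\ \Longrightarrow\ |\phi(x)-\phi(x')|\le|\phi(x)-\phi(x'')|.$$
Then $\phi$ is the restriction of a similarity, possibly of ratio zero.

Call a subset of $\Omega$ *$\alpha$-dense* if every point of $\Omega$ is within $\alpha$ of it.

**Lemma 6** *For every $\epsilon>0$ there is $\alpha\in(0,\epsilon)$ with the following property. If $(x_i)$ and $(y_i)$ are $\alpha$-dense in $\Omega$ and have the same profile, then some isometry $S$ with $S\Omega=\Omega$ satisfies $|y_i-Sx_i|\le\epsilon$ for all $i$.*

**Proof**: Otherwise, take counterexamples with $\alpha\to0$. Along a subsequence, the sets $\{(x_i,y_i)\}$ converge in the Hausdorff metric to a relation $\Phi\subseteq\Omega\times\Omega$. Both projections of $\Phi$ equal $\Omega$, and any three of its members satisfy the implication above. Choose a countable dense subset $D$ of the interior of $\Omega$, and one $\Phi$-image for each of its points. By the theorem, these images are given by a similarity $S$, possibly of ratio zero.

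Let $(x,y)\in\Phi$, and let $a\in D\setminus\{x\}$ have $2a-x$ in the interior of $\Omega$. There are points $b\in D$ with $|b-a|$ arbitrarily close to $|x-a|$, on either side. Hence $|y-Sa|=|Sx-Sa|$. Such $a$ are dense in a nonempty open set, so $y=Sx$. Thus $\Phi$ is the graph of $S$. It follows that $S\Omega=\Omega$ and that $S$ is an isometry, which contradicts the choice of counterexamples. □

## 5. Eliciting with Random Positions

We now combine these tools. A *round* with parameters $(\eta,t)$ starts from four batches of anchors of accuracy $\epsilon$, two for searching and two for averaging. It runs Calibrate, with $\sigma$ as in Lemma 5 and $K$ as in Lemma 3. It then estimates a set of unused items by searching, averaging and correcting. Good estimates end up with error at most $\eta\epsilon$ in a new frame, the old frame followed by $T$.

Making *all* estimates good requires $t$ to be a large multiple of $\log n$. We can afford this only for a small fraction $\gamma$ of the items. For the others we use a small $t$, check the estimates afterwards, and fall back on a cruder error bound when the check fails. This resembles Conitzer's (2009) verification step for almost single-peaked preferences.

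Let $\Lambda$ be a large constant and $\epsilon_0$ a small one. Put
$$\epsilon_j=4^{-j}\epsilon_0,\qquad m_j=\left\lceil\max\left(\sqrt n,\ \sqrt{\Lambda\log n/\epsilon_j}\right)\right\rceil .$$
Let $J=O(\log n)$ be the last index with $m_J\le\gamma n$. Then
$$\frac{\Lambda\log n}{(\gamma n)^2}\le\epsilon_J\le\frac{5\Lambda\log n}{(\gamma n)^2},\qquad\sum_{j\le J}4m_j\le8\gamma n+o(n).\tag{4}$$
The algorithm FindProfile has two further constant parameters, $\eta$ and $k$. It proceeds as follows.

1. **Start.** Query all triplets among $\lceil\log\log n\rceil$ items, the *landmarks*. Choose $\alpha$-dense points in $\Omega$ with the same profile, taking $\alpha$ from Lemma 6 with $\epsilon_0/2$. Find each item's nearest landmark, and use that landmark's point as the item's *rough estimate*. Generation 0 consists of $4m_0$ non-landmarks with their rough estimates. Searches in steps 2 and 3 start from the rough estimate, with $r=\theta/2$.
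2. **Grow.** For $j=0,\dots,J-1$, run a round with generation $j$ as anchors and parameters $(1/4,\Lambda\log n)$. It estimates $4m_{j+1}$ unused items, which form generation $j+1$.
3. **Locate.** Run a round with generation $J$ as anchors and parameters $(\eta,\gamma\log n)$, estimating all remaining items. Split these items into two halves. Using the first half as anchors of accuracy $C\epsilon_J$, locate every previously used item by SearchGivenAnchors.
4. **Check.** Split the second half into $k$ nearly equal groups, and put $\delta=\eta\epsilon_J$. For every item and every group not containing it, search from the item's step 3 estimate with $r=C\epsilon_J$. In this search, treat the group's step 3 estimates as two batches of accuracy $\delta$. If some point is within $C_3\delta$ of at least $k/2$ outputs, assign the item the ball of radius $2C_3\delta$ around that point. Otherwise *flag* the item, and assign it the ball of radius $C\epsilon_J$ around its step 3 estimate.
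5. **Finish.** Query every triplet whose answer is not determined by the three assigned balls, and infer the others.

**Theorem 2** *Let $\mu$ be regular and $\beta>0$. With suitable parameters and for all large $n$,* FindProfile *outputs the exact profile within $(2d+\beta)\,n\log n$ queries, with probability at least $1-\beta$.*

**Remarks:** Letting $\beta$ decrease slowly with $n$ gives $(2d+o(1))\,n\log n$ queries and success probability $1-o(1)$. The guarantee is probabilistic: we do not claim that the answers received logically exclude every other profile.

**Proof**: We choose the parameters in the order $\theta,\Lambda,\epsilon_0,\gamma,\eta,k$.

*Steps 1–3.* The landmarks are $\alpha$-dense with probability $1-o(1)$. Then all rough estimates have error at most $\epsilon_0$ in a frame determined by the landmarks.

Choose $\Lambda$ so large that each search in steps 2 and 3 gives up, and each averaging in step 2 violates (2), with probability $O(n^{-4})$. For the analysis, replace an estimate affected by such a failure with the true position. This changes the execution with probability $o(1)$, and makes the accuracy guarantees hold surely.

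In each round, an item's estimate depends only on its own position and coins, and on the items used earlier. Given everything up to and including the calibration, the new frame is fixed and the newly estimated items are independent and identically distributed. By induction, each generation $j$ consists of four batches of accuracy $\epsilon_j$. Lemma 3 applies because searching and averaging use different batches. By Lemma 5, all $O(\log n)$ calibrations succeed with probability $1-o(1)$, and they use $o(n)$ items in total.

The changes of frame move positions by at most $\sum_jC\epsilon_j=O(\epsilon_0)$. For small $\epsilon_0$, all the similarities that arise are therefore frames, and rough estimates stay within $\theta/2$ of the positions. After step 3, every item has an estimate within $C\epsilon_J$ of its position in the final frame.

*Step 4.* Let $\mathcal G$ denote the positions and coins of all items outside the second half. Given $\mathcal G$, the items of the second half are independent and identically distributed. Call one *bad* if its error exceeds $\delta$, and let $\varphi$ be the conditional probability of this. By Lemma 3 with $t=\gamma\log n$ and Markov's inequality, there is a constant $\zeta>0$, independent of $k$, such that $\varphi\le n^{-2\zeta}$ with probability $1-o(1)$. Assume this from now on.

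Consider one search in step 4. Condition on $\mathcal G$ and on the item being located, which fixes $p$ and $z_0$. Compare the search with an ideal one in which each bad anchor's estimate is replaced by its position. Lemma 2 applies to the ideal search. Since $r/\delta$ is constant and $\delta m^2=\Theta(\log n)$, it gives up with probability $o(1)$, and otherwise has error at most $C_3\delta$.

The two searches agree unless a pair containing a bad anchor is eligible in one of them. Such a pair has $|Q(a,z,b)|\le C\epsilon_J$ and $|a-z|,|b-z|\ge1/2$, for one of the constantly many possible points $z$. By (F1), the probability that one exists is $O(\varphi\epsilon_Jn^2)\le n^{-\zeta}$. So the real search gives up with probability $o(1)$, and returns a point with error above $C_3\delta$ with probability at most $n^{-\zeta}$.

The searches for one item are conditionally independent, as they use different groups. Its ball can miss its position only if at least $k/2$ of them return a point with error above $C_3\delta$. For $k\ge\max(6,4/\zeta)$, this has probability $O(n^{-2})$. Hence, with probability $1-o(1)$, every ball contains its item's position, and step 5 outputs the exact profile.

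*Step 5.* If all balls are correct, each queried triplet is either a $C\delta$-tie or a $C\epsilon_J$-tie containing a flagged item. This holds in the original coordinates too, since frames change distances by a factor of at most 2. Condition on $\mathcal G$ and on the three items of a triplet. At least $k-3\ge k/2$ groups contain none of the three. An item is not flagged if its searches with all these groups succeed, so it is flagged with conditional probability $o(1)$. By (F3) and (4), the expected number of triplets of the two kinds is at most
$$C\delta n^3+o(\epsilon_Jn^3)\le\left(C_\theta\,\eta\Lambda\gamma^{-2}+o(1)\right)n\log n .$$

*Total.* Steps 1 and 4 and all calibrations use $o(n\log n)$ queries. By (4), step 2 uses $O_\theta(\gamma n\log n)$. Since $\log(1/\epsilon_J)\le2\log n$, Lemmas 2 and 3 show that step 3 uses at most
$$\big(2d(1+C\theta)+2\gamma+o(1)\big)\,n\log n$$
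queries, where this $C$ depends only on $\mu$. Choose $\theta$ and then $\gamma$ so that steps 1–4 use at most $(2d+\beta/2)\,n\log n$ queries. Then choose $\eta$ so that, by Markov's inequality, step 5 exceeds $(\beta/2)\,n\log n$ queries with probability at most $\beta/2$. □

The constant $2d$ cannot be improved, because the algorithm shows that the profile contains about $2\log n$ bits of every coordinate.

**Theorem 3** *Let $\mu$ be regular and $\beta>0$. Any algorithm that asks at most $(2d-\beta)\,n\log n$ queries outputs the profile with probability $o(1)$.*

**Remarks:** This holds for randomized algorithms, and for arbitrary yes/no questions about the positions.

**Proof**: Run steps 1–3 of FindProfile with fixed admissible parameters, and fix a best choice of its coins. The estimates $y_1,\dots,y_n$ are then a function of the profile. On an event $E$ of probability $1-o(1)$, some frame $S$ satisfies $|y_i-Sx_i|\le r$ for all $i$, where $r=\Theta(\log n/n^2)$.

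The frames have an $r$-net of size $n^{O(1)}$ in the uniform norm on $\Omega$. Given the profile and a member of the net within $r$ of $S$, each $x_i$ lies in a known ball of radius $4r$. So for every profile $P$,
$$\Pr[E\text{ holds and the profile is }P]\le n^{O(1)}(Cr^d)^n=2^{-(2d-o(1))\,n\log n}.$$
For each choice of its coins, an algorithm with $q$ queries has at most $2^q$ outputs. Its success probability is thus at most $o(1)+2^{\,q-(2d-o(1))n\log n}$. □

Together with Warren's bound, the last display also gives $\log|\Gamma|=(2d+o(1))\,n\log n$ for fixed $d$. On random positions, FindProfile therefore meets the counting bound of Jamieson and Nowak, including its constant.

## 6. Conclusions

We have determined how many triplet queries are needed to recover all distance rankings of $n$ points in $\mathbb{R}^d$. For arbitrary positions the answer is $\Theta(n^2+dn\log n)$, so the conjecture of Jamieson and Nowak fails in every fixed dimension. For regular random positions, recovery with high probability takes $(2d+o(1))\,n\log n$ queries. This is the cost of one binary search over midpoints for each coordinate of each item.

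Several questions remain. Our algorithm can err with small probability, and we do not know the expected cost for random points if errors are forbidden. The proof uses compactness and gives no rate for the $o(1)$ term, nor does it allow $d$ to grow with $n$. It would also be useful to handle unbounded distributions, such as the Gaussian, and respondents who make mistakes.
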